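\documentclass[10pt,reqno]{amsart}
\usepackage[margin=27truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ceq}{\coloneqq}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Sh}{Sh}
\numberwithin{equation}{section}

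\begin{document}

\title{Multiple $q$-zeta values of root systems and their reduction to bi-brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every multiple $q$-zeta value of a root system is a linear combination of bi-brackets of depth at most the rank, and of an explicit level that does not grow with the rank. This follows from a $q$-analogue of Terasoma's theorem on conical zeta values. As applications, we identify the algebra spanned by the series of type $A$ with general numerators, and we prove a parity theorem for all root systems.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the \emph{multiple $q$-zeta values of root systems}, which Milas \cite{Milas} introduced as $q$-analogues of Witten zeta values. Let $\Phi$ be an irreducible reduced root system of rank $n$, with positive roots $\Phi_+$ and simple roots $\alpha_1,\dots,\alpha_n$. As in \cite{MI}, define $\omega_j$ by $(\alpha_i,\omega_j)=\delta_{ij}$. Put $\Lambda\ceq\sum_j\Z\omega_j$ and $\Lambda_+\ceq\sum_j\N\omega_j$, where $\N=\{1,2,\dots\}$. For a family $\bk=(k_\alpha)_{\alpha\in\Phi_+}$ of non-negative integers and a polynomial $f\colon\Lambda\to\Q$, we set
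\begin{equation}\label{eq:def}
\zeta_\Phi(\bk,f;q)\ceq\sum_{\mu\in\Lambda_+}f(\mu)\prod_{\alpha\in\Phi_+}\frac{q^{k_\alpha(\alpha,\mu)/2}}{(1-q^{(\alpha,\mu)})^{k_\alpha}}.
\end{equation}
We always assume that each simple root occurs in some root of the \emph{support} $S=\{\alpha\mid k_\alpha>0\}$, so that the sum converges in $\Q[[q^{1/2}]]$. The dimension $r$ of the span of $S$ is called the \emph{depth}, and
\[
k\ceq\sum_\alpha k_\alpha+\deg f+n-r
\]
is called the \emph{weight}. In the main case $S=\Phi_+$ we have $r=n$.

When $f$ is a power of the Weyl dimension polynomial, such series occur in the characters of vertex algebras of class $\mathcal S$. Milas and van Ittersum \cite{MI} proved, for the classical root systems and under a parity condition, that their symmetrizations over the Weyl group are quasimodular. They point out that the individual series are not quasimodular in general, and they leave open the questions of the relations among them and of the structure of the algebra that they generate \cite[Section 1]{MI}. These are the questions that we address.

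Much more is known at $q=1$, where one obtains the zeta values of root systems \cite{Zagier,KMT}. Terasoma \cite{Terasoma} proved that the zeta values of rational cones are linear combinations of cyclotomic multiple zeta values; see also Guo--Paycha--Zhang \cite{GPZ}. In type $A$ ordinary multiple zeta values suffice. This was shown by Zhao--Zhou \cite{ZZ} for $A_3$, and in general it follows from Brown's theorem on periods of moduli spaces \cite{Brown09} (see \cite{Zerbini}). Zhao reduced the values of $B_2$ to alternating sums \cite{ZhaoB} and those of $G_2$ to sums at twelfth roots of unity \cite{ZhaoG}. For $q$-series, analogues of the double series of type $A_2$ were evaluated by Zhou--Cai--Bradley \cite{ZCB}.

We shall compare \eqref{eq:def} with the following nested sums. A \emph{quasi-polynomial of period $N$} on $\Z^d$ is a $\Q$-valued function that is polynomial on each coset of $N\Z^d$. For such a function $P$ on $\Z^r\times\Z^r$, we call
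\begin{equation}\label{eq:bibracket}
g_N(P)\ceq\sum_{\substack{m_1>\dots>m_r>0\\ p_1,\dots,p_r>0}}P(p,m)\,q^{(p_1m_1+\dots+p_rm_r)/N}
\end{equation}
a \emph{bi-bracket} of \emph{level} $N$, \emph{depth} $r$ and \emph{weight} $\deg P+r$. In depth $0$ it is a constant. Let $\cZ^{(N)}_{k,r}$ be the $\Q$-span of those of weight at most $k$ and depth at most $r$. We write $\cZ^{(N)}_{\bullet,r}$ for the union over $k$, and $\cZ^{(N)}$ for the union over $k$ and $r$. The bi-brackets of level $1$ are those of Bachmann \cite{Bachmann}, and $\cZ^{(1)}$ is the algebra of $q$-analogues of multiple zeta values of Bachmann--K\"uhn \cite{BK}. As in \cite{BK}, it is natural to allow general numerators, and for $k\ge1$ we put
\[
\cR_k\ceq\Bigl\{\frac{Q(t)}{(1-t)^k}\Bigm| Q\in t\Q[t],\ \deg Q\le k\Bigr\}
=\Bigl\{\sum_{p>0}c(p)t^p\Bigm| c\in\Q[p],\ \deg c<k\Bigr\}.
\]
Our main result reads as follows.

\begin{thm}[Theorem \ref{thm:root}]\label{thm:main}
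Define $N_\Phi$ by the table
\[
\begin{array}{c|ccccccc}
\Phi & A_n & B_n,\,C_n,\,D_n & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
N_\Phi & 1 & 2 & 12 & 72 & 36 & 144 & 3600
\end{array}
\]
and put $N=N_\Phi$ if all $k_\alpha$ are even, and $N=2N_\Phi$ otherwise. If $\zeta_\Phi(\bk,f;q)$ has weight $k$ and depth $r$, then
\[
\zeta_\Phi(\bk,f;q)\in\cZ^{(N)}_{k,r}.
\]
If each factor $t^{k_\alpha/2}/(1-t)^{k_\alpha}$ with $\alpha\in S$ is replaced by an arbitrary element of $\cR_{k_\alpha}$, then the series lies in $\cZ^{(N_\Phi)}_{k,r}$.
\end{thm}

In type $A$ the converse holds as well. The series with general numerators span exactly the algebra $\cZ^{(1)}$, and the filtration by the rank is the filtration by the depth (Corollary \ref{cor:typeA}). The proof of Theorem \ref{thm:main} is an algorithm, so it turns the problem of finding the relations among the series \eqref{eq:def} into the same problem for bi-brackets. We do not solve the latter problem, and we do not claim that the levels $N_\Phi>1$ are minimal.

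Our second result gives a general family of relations. The parity theorem of Tsumura \cite{Tsumura} and Ihara--Kaneko--Zagier \cite{IKZ} lowers the depth of a multiple zeta value whose weight and depth have opposite parity. Versions for some root systems can be found in \cite{KOT,KMT}. Let $\cE_N$ be the span of the bi-brackets $g_N(P)$ of depth one with $P(-p,-m)=-P(p,m)$. Up to additive constants these are combinations of Eisenstein series of level $N$ and their derivatives, so they are quasimodular.

\begin{thm}[Theorem \ref{thm:parity-root}]\label{thm:main-parity}
Suppose that $\zeta_\Phi(\bk,f;q)$ has depth $n$, that $f$ is homogeneous, and that $\sum_\alpha k_\alpha+\deg f\not\equiv n\pmod 2$. Then, with $N$ as in Theorem \ref{thm:main},
\[
\zeta_\Phi(\bk,f;q)\in\cZ^{(N)}_{\bullet,n-1}+\cE_N\cdot\cZ^{(N)}_{\bullet,n-1}.
\]
\end{thm}

For example, the series of type $A_2$ with all $k_\alpha=1$ reduces to depth one:
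\begin{equation}\label{eq:A2}
\sum_{x,y>0}\frac{q^{x+y}}{(1-q^x)(1-q^y)(1-q^{x+y})}=\sum_{p,m>0}p(p-m)q^{pm}=q^2+4q^3+9q^4+\cdots.
\end{equation}

Both theorems come from statements about arbitrary rational cones. After expanding the denominators, \eqref{eq:def} becomes a sum over a pair of cones whose exponent is a bilinear form. We exchange the generators of the two cones, one at a time, until the matrix of the form is a staircase of zeros and ones. The closest earlier idea is the theorem of Charlton--Radchenko--Rudenko \cite{CRR} that the tensor square of the Steinberg module is generated by Coxeter pairs. In the Steinberg module, cones of lower dimension and cones containing a line are discarded. Here we need exact identities, in which the form stays non-negative and the denominators stay bounded independently of the number of steps.

The paper is arranged in the following way. Section \ref{sec:basic} contains a summation lemma and the properties of bi-brackets that we need. In Section \ref{sec:cone} we prove the reduction for pairs of cones, and hence the $q$-analogue of Terasoma's theorem. In Section \ref{sec:root} we bound the denominators for root systems and obtain Theorem \ref{thm:main}. Section \ref{sec:parity} gives a reciprocity law, from which Theorem \ref{thm:main-parity} follows. In Section \ref{sec:algebra} we draw consequences for the algebra spanned by these series and state two problems.

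\section{Basic properties of bi-brackets}\label{sec:basic}

For a function $P$ on a lattice we write $P^-(x)\ceq P(-x)$, and we call $P$ \emph{odd} if $P^-=-P$. A quasi-polynomial on a product of two lattices is a finite sum of products of quasi-polynomials on the factors, with the same period and no larger total degree. We use this without comment.

\subsection{Summation of quasi-polynomials}

The next lemma is a weighted form of Ehrhart's theorem and of its reciprocity law (see \cite{Stanley}). We give the proof because the period matters.

\begin{lem}\label{lem:fibre}
Let $v_1,\dots,v_h\in L\Z^s$ be linearly independent, and let $\Gamma$ be the set of points of $\Z^s$ in their real span. Let $R_1,\dots,R_r$ be a partition of $\{1,\dots,h\}$ into non-empty sets. For $p=\sum_j\pi_jv_j\in\Gamma$ put $t_i(p)\ceq N\sum_{j\in R_i}\pi_j$, and assume that $t(p)\in\Z^r$ for all $p\in\Gamma$. Then, for every quasi-polynomial $f$ of period $L$ on $\Z^s$, there is a quasi-polynomial $F$ of period $N$ on $\Z^r$, of degree at most $\deg f+h-r$, such that for all $t\in\N^r$
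\[
\sum_{\substack{p\in\Gamma,\ t(p)=t\\ \pi_1,\dots,\pi_h>0}}f(p)=F(t),
\qquad
\sum_{\substack{p\in\Gamma,\ t(p)=t\\ \pi_1,\dots,\pi_h\ge0}}f(-p)=(-1)^{h-r}F(-t).
\]
\end{lem}

\begin{proof}
A coset of $\sum_j\Z v_j$ in $\Gamma$ is given by $\pi=\beta+\nu$ with $\beta\in(0,1]^h$ fixed and $\nu\in\Z^h$. On it, $f$ is a polynomial in $\nu$. By linearity, it suffices to treat the function on $\Gamma$ that equals $\prod_j\binom{\nu_j+d_j}{d_j}$ on one coset and vanishes on the others, where $\sum_jd_j\le\deg f$. Both sums then factor over the sets $R_i$, so we may assume that $r=1$.

Put $e=\sum_jd_j+h-1$ and $u(t)=t/N-\sum_j\beta_j$. Define $F(t)=\binom{u(t)+e}{e}$ if $u(t)\in\Z$, and $F(t)=0$ otherwise. This is a quasi-polynomial of period $N$ and degree $e$. Let $t>0$. The first sum equals $F(t)$ if $u(t)\ge0$. If $u(t)<0$, then the sum is empty, and $F(t)=0$ because $u(t)>-h\ge-e-1$.

In the second sum, $-p$ lies in the chosen coset exactly when it has coordinates $\beta+\nu$ with $\nu_j=-1-\nu'_j$ and $\nu'_j\in\Z_{\ge0}$. The condition $t(p)=t$ becomes $\sum_j\nu'_j=-u-h$, where $u=u(-t)<0$. Both sides vanish if $u\notin\Z$. Otherwise, since $\binom{\nu_j+d_j}{d_j}=(-1)^{d_j}\binom{\nu'_j}{d_j}$, the sum equals
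\[
(-1)^{e-h+1}\binom{-u-1}{e}=(-1)^{h-1}\binom{u+e}{e}=(-1)^{h-1}F(-t).\qedhere
\]
\end{proof}

\subsection{Products and parity}

The following is the usual harmonic product; see \cite{Bachmann} for $N=1$.

\begin{lem}\label{lem:product}
We have $\cZ^{(N)}_{k,r}\cdot\cZ^{(N)}_{k',r'}\subset\cZ^{(N)}_{k+k',r+r'}$. Modulo $\cZ^{(N)}_{\bullet,r+r'-1}$, the product of two bi-brackets of depths $r$ and $r'$ is the sum over all ways of interleaving the chains $m_1>\dots>m_r$ and $m'_1>\dots>m'_{r'}$ strictly.
\end{lem}

\begin{proof}
Split the product according to the relative order of the $m_i$ and the $m'_j$. In a part with $l$ equalities $m_i=m'_j$, sum over $p_i$ and $p'_j$ with $p_i+p'_j$ fixed. We apply Lemma \ref{lem:fibre} with $L=N$, taking for the $v_j$ the standard basis vectors multiplied by $N$. The result is a bi-bracket of level $N$ and depth $r+r'-l$, and the degree has grown by at most $l$.
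\end{proof}

For $r\ge1$ we put
\[
\cD_r\ceq\cZ^{(N)}_{\bullet,r-1}+\cE_N\cdot\cZ^{(N)}_{\bullet,r-1},
\]
the level being understood. An odd quasi-polynomial on $\Z^2$ is a sum of terms $(pm)^jp^{k-1}\phi(p,m)$ and $(pm)^jm^{k-1}\phi(p,m)$, where $k\ge1$ and $\phi$ is periodic with $\phi^-=(-1)^k\phi$. Comparison with the Fourier expansions in \cite[Chapter 4]{DS} gives the description of $\cE_N$ stated in the introduction.

The proof of the next proposition adapts the standard proof of the parity theorem \cite{IKZ,Brown21}. Conjugation of partitions plays the role of the integral representation.

\begin{prop}\label{prop:parity}
If $P$ is an odd quasi-polynomial of period $N$ on $\Z^r\times\Z^r$ with $r\ge1$, then $g_N(P)\in\cD_r$.
\end{prop}

\begin{proof}
For $r=1$ this is the definition of $\cE_N$. Let $r\ge2$ and use induction on $r$. We identify $\Z^r\times\Z^r$ with the lattice of pairs $(p,m)\in\Z^{r+1}\times\Z^{r+1}$ such that $\sum_ip_i=0$, where $m$ is taken modulo $\Z(1,\dots,1)$; the identification is given by $m_{r+1}=0$. For an ordering $i_1,\dots,i_{r+1}$ of $1,\dots,r+1$, let $[i_1,\dots,i_{r+1}]$ be the class modulo $\cD_r$ of the sum of $P(p,m)q^{\sum_ip_im_i/N}$ over
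\[
m_{i_1}>\dots>m_{i_{r+1}},\qquad p_{i_1},\dots,p_{i_r}>0.
\]
Each of these sums is the bi-bracket of an odd quasi-polynomial. We have to show that $[1,\dots,r+1]=0$.

Let $u$ and $v$ be non-empty words that together contain each index other than $j$ once, and let $\Sh(u,v)$ be the set of their shuffles. Normalize $m_j=0$, and write $P$ as a sum of products of a function of the variables indexed by $u$ and a function of those indexed by $v$. We can arrange that one factor of each product is odd. The products of the corresponding bi-brackets lie in $\cD_r$ by induction and Lemma \ref{lem:product}. Hence
\begin{equation}\label{eq:shuffle}
\sum_{w\in\Sh(u,v)}[w,j]=0.
\end{equation}
The alternating sum of \eqref{eq:shuffle} over $u=(i_l,\dots,i_1)$ and $v=(i_{l+1},\dots,i_r)$ with $0<l<r$ telescopes to
\begin{equation}\label{eq:rev1}
[i_1,\dots,i_r,j]=(-1)^{r-1}[i_r,\dots,i_1,j].
\end{equation}

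Next, use the coordinates $x_i=p_1+\dots+p_i$ and $y_i=m_i-m_{i+1}$ for $1\le i\le r$. Then $\sum_ip_im_i=\sum_ix_iy_i$, and $[1,\dots,r+1]$ is the sum over $x_r>\dots>x_1>0$ and $y_i>0$. This is again the bi-bracket of an odd quasi-polynomial, so \eqref{eq:rev1} applies to it. It is therefore $(-1)^{r-1}$ times the sum over $x_1>\dots>x_r>0$ and $y_i>0$, that is, over
\[
m_1>\dots>m_{r+1},\qquad p_2,\dots,p_{r+1}<0.
\]
Replacing $(p,m)$ by $(-p,-m)$ turns the last sum into $-[r+1,\dots,1]$. After relabelling the indices, we get
\begin{equation}\label{eq:rev2}
[i_1,\dots,i_{r+1}]=(-1)^r[i_{r+1},\dots,i_1].
\end{equation}
In particular, \eqref{eq:shuffle} also holds with $[j,w]$ in place of $[w,j]$.

Now add up the $r+1$ symbols obtained by inserting the index $r+1$ into the word $(1,\dots,r)$. Those ending in $r$ have sum zero, so the total is $[1,\dots,r,r+1]$. Those beginning with $1$ also have sum zero, so the total is $[r+1,1,\dots,r]$. By \eqref{eq:rev2} and \eqref{eq:rev1},
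\[
[1,\dots,r+1]=[r+1,1,\dots,r]=(-1)^r[r,\dots,1,r+1]=-[1,\dots,r+1].\qedhere
\]
\end{proof}

\section{Reduction of conical $q$-series}\label{sec:cone}

Throughout this section, $M$ is an $s\times n$ matrix of non-negative integers with no zero row and no zero column. We write $\pair{p}{m}\ceq p^{\mathsf T}Mm$, and we denote the standard bases of $\Z^s$ and $\Z^n$ by $d_1,\dots,d_s$ and $e_1,\dots,e_n$. For a quasi-polynomial $P$ of period $L$ on $\Z^s\times\Z^n$, we define the \emph{conical $q$-series}
\[
Z_L(M;P)\ceq\sum_{p\in\N^s,\ m\in\N^n}P(p,m)\,q^{\pair{p}{m}/L}.
\]

\subsection{Exchanging a generator}

Families of vectors are indexed, so two different members may be equal as vectors. For a linearly independent family $D$, let $D^\circ\ceq\sum_{v\in D}\R_{>0}v$, with $\emptyset^\circ=\{0\}$, and let $[D]$ be the indicator function of $D^\circ$. The following lemma describes the two triangulations of a circuit, which are well known (see \cite{DRS}).

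\begin{lem}\label{lem:exchange}
Let $D$ be linearly independent, and let $v_0=\sum_{v\in D}\gamma_vv$ with some $\gamma_v>0$. Put
\[
A=\{v\mid\gamma_v>0\},\qquad B=\{v_0\}\sqcup\{v\mid\gamma_v<0\},\qquad O=\{v\mid\gamma_v=0\}.
\]
Then $E\sqcup O$ is linearly independent for every $E\subsetneq A\sqcup B$, and
\begin{equation}\label{eq:exchange}
\sum_{A\subset E\subsetneq A\sqcup B}[E\sqcup O]=\sum_{B\subset E\subsetneq A\sqcup B}[E\sqcup O].
\end{equation}
The family $D$ occurs exactly once in \eqref{eq:exchange}, and every other family omits a member of $D$.
\end{lem}

\begin{proof}
Up to scaling there is one linear relation among the members of $D\sqcup\{v_0\}$, and its support is $A\sqcup B$. This gives the independence. The representations of a point $x=\sum_{v\in D}x_vv$ are
\[
x=\sum_{v\in D}(x_v+t\gamma_v)v-tv_0\qquad(t\in\R).
\]
The coefficients on $A$ increase with $t$, those on $B$ decrease, and those on $O$ are constant. Let $t_A$ be the value of $t$ at which the least coefficient on $A$ is zero, and define $t_B$ in the same way. Only $t=t_B$ can contribute to the left side of \eqref{eq:exchange} at $x$, and only $t=t_A$ to the right side. Both sides equal $1$ if $t_A<t_B$ and $x_v>0$ for all $v\in O$, and both vanish otherwise. The family $D$ corresponds to $E=(A\sqcup B)\setminus\{v_0\}$, and the last assertion follows.
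\end{proof}

All the new generators will be normalized by one fixed linear form. This is what keeps their denominators bounded.

\begin{definition}
A \emph{gauge} for $M$ is a triple $(\lambda,a,b)$, consisting of $a,b\in\N$ and a linear form $\lambda$ on $\Q^n$ with $a\lambda(e_j)\in\N$ for all $j$, that has the following property. For every $I\subset\{1,\dots,s\}$ and every non-empty $J\subset\{1,\dots,n\}$, one of the following holds.
\begin{itemize}
\item[(R)] There is $c\in\frac1a\sum_{i\in I}\Z d_i$ such that $\pair{c}{e_j}=\lambda(e_j)$ for all $j\in J$.
\item[(C)] There is $w\in\frac1b\sum_{j\in J}\Z e_j$ such that $\lambda(w)=1$ and $\pair{d_i}{w}=0$ for all $i\in I$.
\end{itemize}
\end{definition}

Every $M$ has a gauge. Indeed, take $\lambda(m)=m_1+\dots+m_n$. On the span of the $e_j$ with $j\in J$, either $\lambda$ is a rational combination of the forms $\pair{d_i}{\cdot}$ with $i\in I$, or it is non-zero on their common kernel. There are only finitely many pairs $(I,J)$, so we can choose common denominators $a$ and $b$.

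We now fix a gauge and a quasi-polynomial $P$ of period $L$, and we put $N\ceq Lab$.

\begin{definition}
A \emph{configuration} is a pair $(D,C)$ of linearly independent families, $D$ in $\Q^s$ and $C\neq\emptyset$ in $\Q^n$, of the following kind. The family $D$ consists of \emph{old} vectors $d_i$ $(i\in I)$ and some \emph{new} vectors. The family $C$ consists of old vectors $e_j$ $(j\in J)$ and some new vectors. The new vectors of $D$ and $C$ together carry a total order $\prec$. For all new $c\in D$ and new $w\in C$ we require (1)--(3), and we also require (4):
\begin{enumerate}
\item $ac\in\Z^s$, and $\pair{c}{e_j}=\lambda(e_j)$ for $j\in J$;
\item $bw\in\Z^n$, $\lambda(w)=1$, and $\pair{d_i}{w}=0$ for $i\in I$;
\item $\pair{c}{w}=1$ if $c\prec w$, and $\pair{c}{w}=0$ if $w\prec c$;
\item no member of $D$ pairs to zero with every member of $C$.
\end{enumerate}
We write $\rk(D,C)$ for the rank of the matrix of pairings between $D$ and $C$, and we put
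\[
\kappa(D,C)\ceq|D|+|C|-\rk(D,C).
\]
\end{definition}

In a configuration all pairings are non-negative and $\lambda$ is positive on $C$. If $D'\subset D$, then $(D',C)$ is again a configuration. A member of $C$ may pair to zero with all of $D$, and for this reason we truncate the sums. For $T\in N\N$, put
\[
Z_{\le T}(D,C)\ceq\sum_{\substack{p\in D^\circ\cap\Z^s,\ m\in C^\circ\cap\Z^n\\ a\lambda(m)\le T}}P(p,m)\,q^{\pair{p}{m}/L}.
\]
Only finitely many $m$ occur. For each of them, (4) gives $\pair{v}{m}>0$ for all $v\in D$, so the sum lies in $\Q[[q^{1/L}]]$. We call $(D,C)$ \emph{regular} if every coefficient of this series agrees with a polynomial in $T$ for all large $T\in N\N$. In that case, $Z(D,C)$ denotes the series formed by the constant terms of these polynomials.

\begin{lem}\label{lem:step}
Let $(D,C)$ be a configuration with $J\ne\emptyset$. Apply Lemma \ref{lem:exchange} either to $D$ and a vector $v_0=c$ as in {\rm(R)}, or to $C$ and a vector $v_0=w$ as in {\rm(C)}. Declare $v_0$ to be the largest new vector. Then every term of \eqref{eq:exchange}, together with the unchanged family, is a configuration. Each of these other than $(D,C)$ has fewer old vectors, and its values of $\rk$ and $\kappa$ are at most those of $(D,C)$.
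\end{lem}

\begin{proof}
Since $M$ is non-negative and $\lambda(e_j)>0$, the vector $v_0$ has a positive coordinate. So Lemma \ref{lem:exchange} applies, and it removes only old vectors. Conditions (1) and (2) hold for $v_0$ by its choice, and they persist when $I$ or $J$ shrinks.

In case (R), the vector $c$ is a combination of the $d_i$ with $i\in I$. By (2) it pairs to zero with the new vectors of $C$, which gives (3). Condition (4) holds because $\pair{c}{e_j}>0$ for $j\in J$.

In case (C), condition (1) gives $\pair{c}{w}=\lambda(w)=1$ for every new $c\in D$, which is (3). All pairings remain non-negative, and a positive combination of $A$ equals a positive combination of $B$. Hence a member of $D$ that pairs to zero with all of $A$, or with all of $B$, does so with all of $A\sqcup B$. Each $E$ in \eqref{eq:exchange} contains $A$ or $B$, so (4) is preserved.

Finally, each family in \eqref{eq:exchange} is contained in a family with the same size and the same span as the original one. Deleting a vector increases neither $\rk$ nor $\kappa$.
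\end{proof}

\subsection{The reduction theorem}

\begin{prop}\label{prop:config}
Every configuration is regular, and $Z(D,C)\in\cZ^{(N)}_{k,r}$ for $k=\deg P+\kappa(D,C)$ and $r=\rk(D,C)$.
\end{prop}

\begin{proof}
The identity \eqref{eq:exchange} gives the same linear relation among the truncated sums, for every $T$. By Lemma \ref{lem:step} and induction on the number of old vectors, it is enough to treat the case $J=\emptyset$. Then $I=\emptyset$ by (2) and (4). Listed in increasing order, the vectors form consecutive blocks
\begin{equation}\label{eq:blocks}
W_0\prec R_1\prec W_1\prec\dots\prec R_r\prec W_r,\qquad R_i\subset D,\quad W_j\subset C,
\end{equation}
all non-empty except possibly $W_0$. The last block belongs to $C$ by (4), and the number $r$ equals $\rk(D,C)$ by (3).

For a point $p$ in the span of $D$, let $\sigma_i$ be the sum of its coordinates over $R_i$. For a point $m$ in the span of $C$, let $\tau_j$ be the sum of its coordinates over $W_j$. For $c\in R_i$ and $w\in W_j$ we have
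\[
\pair{p}{w}=\sigma_1+\dots+\sigma_j,\qquad \pair{c}{m}=\tau_i+\dots+\tau_r,\qquad \lambda(m)=\tau_0+\dots+\tau_r.
\]
Recall that $M$, $bw$, $ac$ and $a\lambda$ are integral. So if $p$ and $m$ are lattice points, then $t_i\ceq b\sigma_i$ and $u_j\ceq a\tau_j$ are integers. With $x_i\ceq u_i+\dots+u_r$, we obtain
\[
\frac{\pair{p}{m}}{L}=\frac{t_1x_1+\dots+t_rx_r}{N},\qquad a\lambda(m)=x_0.
\]

Apply Lemma \ref{lem:fibre} to the vectors $La\,c$ $(c\in D)$, and also to the vectors $Lb\,w$ $(w\in C)$, using the non-empty blocks in \eqref{eq:blocks}. Since $N=Lab$, the integers called $t_i(p)$ in that lemma are our $t_i$ in the first case and our $u_j$ in the second. Hence the sum of $P$ over the lattice points of $D^\circ\times C^\circ$ with given $t$ and $u$ is a quasi-polynomial $F$ of period $N$. We regard it as a function of $t$ and $x$.

If $W_0=\emptyset$, then $x_0=x_1$ and $\deg F\le\deg P+|D|+|C|-2r=k-r$. The sum runs over $t\in\N^r$ and $T\ge x_1>\dots>x_r>0$. Each coefficient is eventually constant in $T$, and $Z(D,C)=g_N(F)$.

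If $W_0\ne\emptyset$, then $\deg F\le k-r-1$, and there is an additional summation over $x_1<x_0\le T$, where we put $x_1=0$ if $r=0$. The exponent of $q$ does not depend on $x_0$. Choose a quasi-polynomial $G$ of period $N$ and degree at most $k-r$ whose backward difference in $x_0$ is $F$. The sum over $x_0$ is $G|_{x_0=T}-G|_{x_0=x_1}$. This is a polynomial in $T\in N\N$, and only finitely many $(t,x_1,\dots,x_r)$ contribute to a given power of $q$. So $(D,C)$ is regular, and
\[
Z(D,C)=g_N\bigl(G|_{x_0=0}-G|_{x_0=x_1}\bigr)\in\cZ^{(N)}_{k,r}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:cone}
Let $(\lambda,a,b)$ be a gauge for $M$, let $r=\rk M$, and let $P$ be a quasi-polynomial of period $L$. Then
\[
Z_L(M;P)\in\cZ^{(Lab)}_{k,r},\qquad k=\deg P+s+n-r.
\]
\end{thm}

\begin{proof}
The two standard bases form a configuration $(D,C)$ with no new vectors. Since $M$ has no zero column, each coefficient of $Z_{\le T}(D,C)$ is eventually constant, and $Z(D,C)=Z_L(M;P)$. Now apply Proposition \ref{prop:config}.
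\end{proof}

This contains the $q$-analogue of Terasoma's theorem, with a bound on the depth.

\begin{cor}\label{cor:terasoma}
Let $K\subset\R^n$ be a rational polyhedral cone of dimension $n$. Let $\ell_1,\dots,\ell_s$ be integral linear forms that are positive on the interior of $K$ and whose sum is positive on $K\setminus\{0\}$. Then there is an integer $N$ such that, for every polynomial $f\colon\Z^n\to\Q$ and all $R_i\in\cR_{k_i}$,
\[
\sum_{m\in\operatorname{int}(K)\cap\Z^n}f(m)\prod_{i=1}^sR_i(q^{\ell_i(m)})\in\cZ^{(N)}_{\bullet,n}.
\]
\end{cor}

\begin{proof}
The cone $K$ contains no line, so its interior is a finite disjoint union of relatively open unimodular simplicial cones. On each of them the sum is a conical $q$-series. It remains to note that $\cZ^{(N)}_{k,r}\subset\cZ^{(lN)}_{k,r}$ for $l\in\N$, as one sees by taking the $lp_i$ as summation variables in \eqref{eq:bibracket}.
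\end{proof}

\section{Multiple $q$-zeta values of root systems}\label{sec:root}

To apply Theorem \ref{thm:cone}, we need a gauge with small denominators. For standard facts on root systems and for their coordinates we refer to \cite{Bourbaki}.

\begin{lem}\label{lem:gauge}
There are $a,b\in\N$ with $ab=N_\Phi$ and a vector $\lambda\in\sum_j\Q_{>0}\alpha_j$ with the following property. For every $\Psi\subset\Phi$, either $a\lambda\in\Z\Psi$, or there is $w\in\frac1b\Lambda$ that is orthogonal to $\Psi$ and satisfies $(\lambda,w)=1$.
\end{lem}

\begin{proof}
\emph{Type $A_n$.} Take $\lambda=\ep_1-\ep_{n+1}=\alpha_1+\dots+\alpha_n$ and $a=b=1$. Regard $\Psi$ as a graph on $\{1,\dots,n+1\}$, and let $K$ be the component of $1$. If $n+1\in K$, then a path from $1$ to $n+1$ shows that $\lambda\in\Z\Psi$. Otherwise, take for $w$ the orthogonal projection of $\sum_{i\in K}\ep_i$ to the span of $\Phi$.

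\emph{Types $B_n$, $C_n$ and $D_n$.} Take $\lambda=\ep_1$, whose coefficients on the simple roots are $1$ or $\frac12$, and take $a=2$ and $b=1$. Join $i$ and $j$ if $\Psi$ contains one of the roots $\pm\ep_i\pm\ep_j$, and let $K$ be the component of $1$. A spanning tree of $K$ gives signs $\eta_i$, with $\eta_1=1$, such that
\[
\ep_i\equiv\eta_i\ep_1\pmod{\Z\Psi}\qquad(i\in K).
\]
Put $w=\sum_{i\in K}\eta_i\ep_i$. Then $w\in\Lambda$ and $(\lambda,w)=1$. Suppose that $(\beta,w)\ne0$ for some $\beta\in\Psi$. Then $\beta$ involves only indices in $K$, so $\beta\equiv(\beta,w)\ep_1$ modulo $\Z\Psi$. Since $(\beta,w)\in\{\pm1,\pm2\}$, it follows that $2\lambda\in\Z\Psi$.

\emph{Exceptional types.} Let $\lambda$ be the highest short root, which in type $E$ is the highest root. Let $h$ be the largest coefficient of the highest root $\sum_jh_j\alpha_j$, and let $h'$ be the largest coefficient of $\lambda$. Put $a=\lcm(1,\dots,h)$ and $b=\lcm(1,\dots,h')$. The values are
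\[
\begin{array}{c|ccccc}
 & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
(h,h') & (3,2) & (4,3) & (3,3) & (4,4) & (6,6)\\
(a,b) & (6,2) & (12,6) & (6,6) & (12,12) & (60,60)
\end{array}
\]
and so $ab=N_\Phi$.

Suppose first that $\lambda\notin\R\Psi$. Add roots to $\Psi$ until it spans a hyperplane that does not contain $\lambda$. The orthogonal line is an intersection of reflecting hyperplanes, so it is spanned by $x=g\omega_j\in\Lambda$ for some $j$ and some $g$ in the Weyl group. The non-zero integer $(\lambda,x)$ is the coefficient of $\alpha_j$ in the short root $g^{-1}\lambda$. Its absolute value is at most $h'$, so it divides $b$. Take $w=x/(\lambda,x)$.

Suppose next that $\lambda\in\R\Psi$. By lattice duality, it suffices to show that $a(\lambda,x)\in\Z$ whenever $(\beta,x)\in\Z$ for all $\beta\in\Psi$. Adding to $x$ a vector orthogonal to $\Psi$ does not change $(\lambda,x)$, so we may assume that the roots that are integral on $x$ span the whole space. Then $x$ is a vertex of an alcove, and the affine Weyl group maps it to $0$ or to some $\omega_j/h_j$. Therefore $ax\in\Lambda$, and $a(\lambda,x)\in\Z$.
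\end{proof}

To treat odd exponents we use the expansion, valid for all $k\ge1$,
\begin{equation}\label{eq:ck}
\frac{t^{k/2}}{(1-t)^k}=\sum_{p>0}c_k(p)\,t^{p/2},\qquad
c_k(p)\ceq\begin{cases}\displaystyle\prod_{j=1}^{k-1}\frac{p-k+2j}{2j}&\text{if }p\equiv k\pmod2,\\[3mm] 0&\text{otherwise.}\end{cases}
\end{equation}
The function $c_k$ is a quasi-polynomial of period $2$ and degree $k-1$. It satisfies $c_k(0)=0$ and $c_k^-=(-1)^{k-1}c_k$.

\begin{thm}[Restatement of Theorem \ref{thm:main}]\label{thm:root}
Let $\bk$ have support $S$, and let $k$ and $r$ be the weight and the depth of $\zeta_\Phi(\bk,f;q)$. Then $\zeta_\Phi(\bk,f;q)\in\cZ^{(2N_\Phi)}_{k,r}$. Moreover, for all $R_\alpha\in\cR_{k_\alpha}$, the series
\begin{equation}\label{eq:general}
\sum_{\mu\in\Lambda_+}f(\mu)\prod_{\alpha\in S}R_\alpha(q^{(\alpha,\mu)})
\end{equation}
lies in $\cZ^{(N_\Phi)}_{k,r}$. In particular, so does $\zeta_\Phi(\bk,f;q)$ if all $k_\alpha$ are even.
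\end{thm}

\begin{proof}
Identify $\Lambda$ with $\Z^n$ through the basis $\omega_j$, and let $M$ be the matrix $((\alpha,\omega_j))$ with rows indexed by $\alpha\in S$. It is a matrix of non-negative integers of rank $r$, with no zero row or column. Take $\lambda$, $a$ and $b$ from Lemma \ref{lem:gauge}, and regard $\lambda$ as the linear form $(\lambda,\cdot)$. The case $\Psi=\Phi$ shows that $a\lambda(\omega_j)\in\N$. For $I\subset S$ and $J\subset\{1,\dots,n\}$, apply the lemma to
\[
\Psi=I\cup\{\alpha_j\mid j\notin J\}.
\]
If $a\lambda\in\Z\Psi$, then pairing with the $\omega_j$ for $j\in J$ gives (R). Otherwise, the vector $w$ has coordinates $(\alpha_j,w)=0$ for $j\notin J$, and it gives (C). Thus $(\lambda,a,b)$ is a gauge for $M$.

By \eqref{eq:ck} we have
\begin{equation}\label{eq:as-cone}
\zeta_\Phi(\bk,f;q)=Z_2(M;P),\qquad P(p,\mu)=f(\mu)\prod_{\alpha\in S}c_{k_\alpha}(p_\alpha).
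\end{equation}
Similarly, \eqref{eq:general} equals $Z_1(M;P)$ for a polynomial $P$. In both cases $\deg P\le\deg f+\sum_\alpha k_\alpha-|S|$, and Theorem \ref{thm:cone} gives the result.
\end{proof}

\section{Reciprocity and the parity theorem}\label{sec:parity}

We return to the notation of Section \ref{sec:cone}, with $N=Lab$. Stanley's reciprocity theorem \cite{Stanley} relates the generating functions of an open cone and of its closure. The next theorem is a counterpart for conical $q$-series. For a set $I$ of rows, let $M_I$ be the corresponding submatrix of $M$, and let $P_I$ be obtained from $P$ by putting $p_i=0$ for $i\notin I$.

\begin{thm}\label{thm:reciprocity}
If $\rk M=n$, then
\[
Z_L(M;P^-)\equiv(-1)^{s-n}\sum_{I:\ \rk M_I=n}Z_L(M_I;P_I)\pmod{\cD_n}.
\]
\end{thm}

\begin{proof}
For a configuration $(D,C)$, let $z(D,C)$ be the class of $Z(D,C)$ modulo $\cD_n$. Let $z^-(D,C)$ be the same class formed with $P^-$ in place of $P$. By Proposition \ref{prop:config}, both vanish if $\rk(D,C)<n$. Put
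\[
z^*(D,C)\ceq(-1)^{|D|-n}\sum_{D'\subset D}z(D',C).
\]
We shall prove that $z^-=z^*$ on all configurations. For the standard bases this is the theorem.

We first check that $z^*$ satisfies the relations given by Lemma \ref{lem:step}, as $z$ and $z^-$ do. In case (C) this is clear, since the same vector $w$ can be used for every $D'\subset D$.

In case (R), introduce a variable $X_v$ for each $v\in D\sqcup\{v_0\}$, and write $X_E=\prod_{v\in E}X_v$. Define a linear map $\varphi$ by $\varphi(X_E)=z(E,C)$, for all subfamilies $E$ that do not contain $A\sqcup B$. Put
\[
\Omega\ceq X_A\prod_{v\in B}(1+X_v)-X_B\prod_{v\in A}(1+X_v),
\]
and note that the monomial $X_{A\sqcup B}$ cancels. The relation \eqref{eq:exchange} says that $\varphi(\Omega X_O)=0$. The same vector $v_0$ can be used after members of $O$ are deleted from $D$, so $\varphi(\Omega X_{O'})=0$ for every $O'\subset O$. Let $\iota$ be the substitution $X_v\mapsto-1-X_v$. Then $\iota\Omega=\pm\Omega$, and hence $\varphi(\iota(\Omega X_O))=0$. Since $\varphi(\iota X_E)=(-1)^nz^*(E,C)$, this is the required relation for $z^*$.

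By induction on the number of old vectors, we may now assume that $J=\emptyset$. If $\rk(D,C)<n$, then $z^-(D,C)=z^*(D,C)=0$. Otherwise, in \eqref{eq:blocks} we have $r=n$, the block $W_0$ is empty, and each other $W_j$ is a single vector. A family $D'$ that misses some block $R_i$ has $\rk(D',C)<n$ and contributes nothing to $z^*$. The cones $D'^\circ$ of the remaining families partition the set of points whose coordinates with respect to $D$ are non-negative and for which all $\sigma_i>0$.

Use the coordinates $t$ and $x$ from the proof of Proposition \ref{prop:config}. The first formula of Lemma \ref{lem:fibre}, applied to $P^-$, shows that $z^-(D,C)$ is the class of a bi-bracket $g_N(F)$ of depth $n$. The second formula then shows that $\sum_{D'\subset D}z(D',C)$ is the class of $(-1)^{|D|-n}g_N(F^-)$. Here the family $C$ contributes no sign and no boundary points, because its blocks have one member each. Therefore $z^-(D,C)-z^*(D,C)$ is the class of $g_N(F-F^-)$, which is zero by Proposition \ref{prop:parity}.
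\end{proof}

\begin{thm}[Restatement of Theorem \ref{thm:main-parity}]\label{thm:parity-root}
Suppose that the support of $\bk$ spans $\R\Phi$, that $f$ is homogeneous, and that $k=\sum_\alpha k_\alpha+\deg f$ satisfies $k\not\equiv n\pmod2$. Then $\zeta_\Phi(\bk,f;q)\in\cD_n$, where the level is $N_\Phi$ if all $k_\alpha$ are even and $2N_\Phi$ otherwise.
\end{thm}

\begin{proof}
Write the series as $Z_L(M;P)$ by \eqref{eq:as-cone}, with $L=2$. If all $k_\alpha$ are even, take instead $L=1$ and the polynomials $c_{k_\alpha}(2p_\alpha)$. In both cases $P^-=(-1)^{k-s}P$, where $s=|S|$, and $P$ vanishes as soon as some $p_\alpha=0$. So only $I=S$ contributes in Theorem \ref{thm:reciprocity}, and we obtain
\[
\bigl((-1)^k-(-1)^n\bigr)\zeta_\Phi(\bk,f;q)\in\cD_n.\qedhere
\]
\end{proof}

\begin{example}
In rank two, Theorem \ref{thm:parity-root} expresses every series of odd weight with $S=\Phi_+$ and homogeneous $f$ through divisor sums, with quasimodular coefficients. The case \eqref{eq:A2} can be checked directly. The identity
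\[
\frac{1-q^{x+y}}{(1-q^x)(1-q^y)}=\frac1{1-q^x}+\frac1{1-q^y}-1
\]
turns its left side into
\[
2\sum_{m>x>0}\frac{q^m}{(1-q^m)^2(1-q^x)}-\sum_{m>0}\frac{(m-1)q^m}{(1-q^m)^2}.
\]
By the $q$-analogue of Euler's relation $\zeta(2,1)=\zeta(3)$ (see \cite{Bradley}), the double sum equals $\sum_{m>0}q^{2m}/(1-q^m)^3$. Hence the total is $\sum_{p,m>0}\bigl(p(p-1)-p(m-1)\bigr)q^{pm}$, as stated.
\end{example}

\section{The algebra of multiple $q$-zeta values of root systems}\label{sec:algebra}

Let $\cW_{k,n}$ be the $\Q$-span of $1$ and of all series \eqref{eq:general} of weight at most $k$ attached to $A_1,\dots,A_n$. Let $\cW$ be the union of these spaces.

\begin{cor}\label{cor:typeA}
For all $k,n\ge0$ we have $\cW_{k,n}=\cZ^{(1)}_{k,n}$. Thus $\cW$ is the algebra $\cZ^{(1)}$ of Bachmann--K\"uhn, and
\[
\cW_{k,n}\cdot\cW_{k',n'}\subset\cW_{k+k',n+n'},\qquad q\frac{d}{dq}\cW_{k,n}\subset\cW_{k+2,n}.
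\]
The space $\cW_{k,n}$ is already spanned by $1$ and the series of type $A_r$, $r\le n$, with support $\{\alpha_i+\dots+\alpha_r\mid1\le i\le r\}$.
\end{cor}

\begin{proof}
Theorem \ref{thm:root} gives $\cW_{k,n}\subset\cZ^{(1)}_{k,n}$. For the stated support, the numbers $m_i=(\alpha_i+\dots+\alpha_r,\mu)$ run over $m_1>\dots>m_r>0$. If we take $f=\prod_im_i^{a_i}$ and the functions $\sum_{p>0}p^{b_i}t^p\in\cR_{b_i+1}$, then \eqref{eq:general} is the bi-bracket $g_1(\prod_im_i^{a_i}p_i^{b_i})$, and the two weights agree. This proves the reverse inclusion and the last assertion. The product is given by Lemma \ref{lem:product}, and $q\,d/dq$ multiplies $P$ by $\sum_ip_im_i$.
\end{proof}

Since the level does not grow with the rank, we also obtain a bound that is uniform over the classical root systems.

\begin{cor}\label{cor:dim}
The series \eqref{eq:general} of weight at most $k$ and of arbitrary rank span a space of dimension at most $4^k$ in type $A$, and at most $9^k$ in the types $A$, $B$, $C$, $D$ together. The series \eqref{eq:def} of weight at most $k$ in these four types span a space of dimension at most $25^k$.
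\end{cor}

\begin{proof}
The quasi-polynomials of period $N$ and degree at most $k-r$ on $\Z^{2r}$ form a space of dimension $N^{2r}\binom{k+r}{2r}$. So the bi-brackets of level $N$ and weight at most $k$ span a space of dimension at most
\[
\sum_{r=0}^kN^{2r}\binom{k+r}{2r}\le\sum_{r=0}^kN^{2r}\binom{2k}{2r}\le(N+1)^{2k}.
\]
By Theorem \ref{thm:root} and the inclusion of levels noted in the proof of Corollary \ref{cor:terasoma}, we may take $N=1$, $2$ and $4$ respectively.
\end{proof}

The number of indices grows much faster. In type $A_n$, choose for each $j$ one root $\alpha_i+\dots+\alpha_j$ with $i\le j$, and give it the exponent $2$. With $f=1$, this yields $n!$ series of weight $2n$, and by Corollary \ref{cor:dim} they satisfy at least $n!-16^n$ independent linear relations.

Outside type $A$ we have proved only an inclusion, which suggests the first of the following problems. The second concerns Okounkov's subalgebra of $\cZ^{(1)}$ \cite{Okounkov}, which is spanned by the $g_1(P)$ for which $P$ is independent of $m$ and divisible by $p_1\cdots p_r$.

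\begin{prob}
Which subspace of $\cZ^{(2)}$ is spanned by the series \eqref{eq:general} of types $B$, $C$ and $D$? What are the least possible levels for the exceptional types?
\end{prob}

\begin{prob}
Does $\zeta_{A_n}(\bk,1;q)$ lie in Okounkov's subalgebra when all $k_\alpha$ are even and positive?
\end{prob}

\end{document}
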